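\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\poly}{\mathsf{poly}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vic}{vic}

\title{Near-Exact Distance Sensitivity Oracles in Subquadratic Space\\ for Polynomially Many Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-fault-tolerant distance sensitivity oracle ($f$-DSO) preprocesses an undirected $n$-vertex graph $G$. Given vertices $s,t$ and a set $F$ of at most $f$ failures, it estimates the $s$-$t$-distance in $G-F$. So far, truly subquadratic space and sublinear query time came at one of two prices: either $f$ had to be constant, or the stretch was a large constant or worse.

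We show that neither is necessary. For all constants $\eps,\alpha>0$, there are $\delta=\Omega(\eps\alpha)$ and $\gamma>0$ such that every unweighted graph has a deterministic oracle for $n^{\gamma}$ \emph{vertex and edge} failures with space $O(n^{2-\delta})$ and query time $O(n^\alpha)$ that overestimates a distance $d$ by at most $\eps d+2$. Up to the constant in $\delta$, this is the trade-off of Bil\`o et al.\ [FOCS 2024] for graphs \emph{without} failures. For sparse graphs, the additive term disappears and edge weights are allowed.

More generally, any distance oracle for unweighted graphs that has truly subquadratic space and multiplicative stretch greater than $1$ can be made to tolerate polynomially many failures with \emph{no} loss in stretch. The space stays truly subquadratic and the query time grows by an arbitrarily small polynomial.
\end{abstract}

\section{Introduction}
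\label{sec:intro}

A \emph{distance oracle} (DO) is a data structure that answers distance queries in a graph $G=(V,E)$.\footnote{All graphs are undirected, and $G$ has $n$ vertices and $m$ edges. Space is counted in words of $O(\log n)$ bits, and $\Otilde(\cdot)$ hides polylogarithmic factors. A bound is \emph{truly subquadratic} if it is $O(n^{2-\delta})$ for a constant $\delta>0$.}
It has \emph{stretch} $(a,b)$ if its estimate of a distance $d$ lies between $d$ and $ad+b$; stretch $a$ is short for $(a,0)$. An \emph{$f$-distance sensitivity oracle} ($f$-DSO) additionally receives a set $F$ of at most $f$ failures with each query and estimates the distance in $G-F$. We are interested in how accurate an $f$-DSO can be, and how many failures it can tolerate, when it is polynomially smaller than a distance table.

Without failures, much can be done in truly subquadratic space. Thorup and Zwick~\cite{TZ05} obtained stretch $3$ and showed that no smaller multiplicative stretch is possible for dense graphs. P\u{a}tra\c{s}cu and Roditty~\cite{PR14} achieved $(2,1)$ in unweighted graphs. If the query time may be $n^\alpha$ for a small constant $\alpha$, the stretch drops to $1+\eps$ in sparse graphs~\cite{AG13,Aga14} and to $(1+\eps,2)$ in all unweighted graphs~\cite{BCCCFS24}.

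The known exact and $(1+\eps)$-approximate DSOs for multiple failures need at least quadratic space~\cite{WY13,CCFK17,BS19,DGR21,DR22,DG24}. The subquadratic ones with sublinear query time fall into two groups.

The first group has a small stretch but tolerates few failures. Bil\`o, Chechik, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck~\cite{BCCCFKS24} achieved stretch $3+\eps$ with query time $O(n^\alpha)$ and space $\Otilde(n^{2-\alpha/(f+1)})$ for a constant number $f$ of edge failures in unweighted graphs. In follow-up work, Bil\`o et al.~\cite{BCCCFS24} reduced the stretch to $(1+\eps,2)$ with space $n^{2-\Theta(\eps\alpha/f)+o(1)}$. The sensitivity appears in the exponent of both bounds, so they cease to be truly subquadratic as soon as $f$ grows with $n$.

The second group depends polynomially on $f$ but has a large stretch. With about $n^{1+1/k}\cdot\poly(f)$ space, Chechik, Langberg, Peleg, and Roditty~\cite{CLPR12} obtained stretch $O(kf)$ under edge failures. Haeupler, Long, Roeyskoe, and Saranurak~\cite{HLRS26} recently improved this to $O(k^4)$. For multiple \emph{vertex} failures, the first time-efficient subquadratic oracle is due to Long~\cite{Long26} and has stretch $O(k^6)$.

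Our main result has the stretch of the first group and a polynomial dependence on $f$ like the second. It also handles vertex failures.

\begin{theorem}
\label{thm:main}
For all constants $\eps,\alpha\in(0,1]$, there are constants $\delta=\Omega(\eps\alpha)$ and $\gamma>0$ such that the following holds. For every unweighted graph and every $f\le n^\gamma$, there is an $f$-DSO for vertex and edge failures with stretch $(1+\eps,2)$, space $O(n^{2-\delta})$, and query time $O(n^\alpha)$. It is deterministic and can be built in polynomial time.
\end{theorem}

The additive term cannot be dropped or lowered to $1$. Any oracle with $a+b<3$ distinguishes edges from non-edges in bipartite graphs and hence needs $\Omega(n^2)$ bits. Some polynomial bound on $f$ is necessary as well, because connectivity under $f$ vertex failures already takes $\Omega(\min\{m,fn\})$ bits~\cite{DP20}. The rest of this section presents the results behind Theorem~\ref{thm:main}. Section~\ref{sec:overview} outlines the proofs.

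\medskip\noindent
\textbf{Fault Tolerance Without Loss in Stretch.}
Theorem~\ref{thm:main} is an instance of a general transformation. The earlier transformation in~\cite{BCCCFS24} loses a factor $1+\eps$ in the stretch, covers only edge failures, and is truly subquadratic only for constant $f$.

\begin{theorem}
\label{thm:transformation}
Let $a>1$, $b\ge 0$, and $\alpha\in(0,1]$ be constants. Suppose that $G$ is unweighted and that each of its spanning subgraphs has a DO with stretch $(a,b)$, space $S$, and query time $Q$. Then, for every $f$, there is an $f$-DSO for $G$ for vertex and edge failures with the same stretch $(a,b)$ and
\[
\text{space}\quad (S+n^{2-\delta})\cdot (f\log n)^{c},
\qquad
\text{query time}\quad (Q+n^{\alpha})\cdot (f\log n)^{c}.
\]
Here, $\delta=\Omega(\alpha\cdot\min\{1,a-1\})$ and $c=c(a,\alpha)$ are constants. The transformation is deterministic and runs in polynomial time, apart from building $(f\log n)^c$ static oracles.
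\end{theorem}

Thus, for truly subquadratic space and arbitrarily small polynomial query time, polynomially many failures do not change which stretches $(a,b)$ with $a>1$ are achievable. For example, plugging in~\cite{TZ05} or~\cite{PR14} gives stretch exactly $3$ or $(2,1)$, respectively.

\medskip\noindent
\textbf{Weighted Graphs.}
Most of our work goes into the following $(1+\eps)$-approximate oracle. Its space is subquadratic in the number of edges.

\begin{theorem}
\label{thm:weighted}
Let $G$ have integer edge weights between $1$ and $W=\poly(n)$, and let $N=n+m$. For every $f$, every $\eps\in[1/n,1]$, and all integers $2\le B\le N$ and $1\le h\le\log N$, there is a deterministic $f$-DSO for vertex and edge failures with stretch $1+\eps$ and
\[
\text{space}\quad \Big(N+\frac{N^2}{B^2}\Big)\cdot\Big(\frac{f\log n}{\eps}\Big)^{O(h)},
\qquad
\text{query time}\quad N^{6/h}\,B^{204/\eps}\cdot\Big(\frac{f\log n}{\eps}\Big)^{O(h)}.
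\]
It can be built in time $\poly(n)\cdot(f\log n/\eps)^{O(h)}$.
\end{theorem}

\begin{corollary}
\label{cor:sparse}
Let $\eps,\alpha\in(0,1]$ be constants and $\delta=\eps\alpha/1000$. Every graph with polynomially bounded positive integer weights has an $f$-DSO for vertex and edge failures with stretch $1+\eps$, query time $n^\alpha (f\log n)^{O(1/\alpha)}$, and space $(N+N^2/n^{4\delta})(f\log n)^{O(1/\alpha)}$. For $m\le n^{1+\delta}$, the space is $n^{2-2\delta}(f\log n)^{O(1/\alpha)}$.
\end{corollary}

\noindent
\textbf{Shared Fault-Tolerant Trees.}
The oracles in~\cite{CCFK17,BCCCFKS24,BCCCFS24} use fault-tolerant trees (FT-trees). Such a tree belongs to one pair of vertices and spends one level on every failure, so its size is exponential in $f$. We instead build a single tree for \emph{all} pairs. Each level shrinks the set of affected pairs by a polynomial factor. The depth is therefore a constant that does not depend on $f$.

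Several ingredients come from earlier work. Setting aside congested vertices so that a deletion destroys few stored paths is a technique from worst-case dynamic shortest paths, see~\cite{ACK17,PW20}. Recursing on the objects that contain a given light element resembles the subset-query structure of Charikar, Indyk, and Panigrahy~\cite{CIP02}. The reduction to paths that stay far away from a few special vertices is adapted from Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17}. Our treatment of high-degree vertices follows the hierarchies of Duan and Pettie~\cite{DP20} and Duan, Gu, and Ren~\cite{DGR21}. Iterated local search at query time is due to Agarwal and Godfrey~\cite{AG13,Aga14}. To our knowledge, the shared tree and its combination with the blocks of Section~\ref{sec:long} are new.

\medskip\noindent
\textbf{Open Problems.}
The constant $\gamma$ in Theorem~\ref{thm:main} is small and depends on $\eps$ and $\alpha$. It would be interesting to obtain a dependence on $f$ whose degree is an absolute constant. Theorem~\ref{thm:transformation} does not cover purely additive stretch, that is, $a=1$. Finally, we do not know how to obtain stretch $(1+\eps,2W)$ in graphs that are both dense and weighted.

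\section{Overview}
\label{sec:overview}

\textbf{Short Paths.}
A path with a constant number of edges survives in one of $\poly(f\log n)$ precomputed subgraphs that avoid all failures. Static oracles for these subgraphs handle constant distances with no loss. The union of near-additive spanners of the same subgraphs is a sparse graph that approximates all larger distances under failures. It therefore suffices to prove Theorem~\ref{thm:weighted}.

\medskip\noindent
\textbf{Shared Fault-Tolerant Trees.}
We cover the graph by clusters at every distance scale. For each of $M$ demands, we store a shortest walk among those that can be covered by $L$ clusters, where $L$ is polylogarithmic. If none of these clusters contains a failure, the walk is intact.

The demands are processed one by one. Once a cluster has been used by a $1/K$ fraction of them, it is closed for all later ones. At most $KL$ clusters get closed, and a failure in any cluster affects only a $1/K$ fraction of the demands. For each cluster, we recurse on the demands that use it. With $K=M^{1/h}$, the recursion has depth $h$ and each demand appears in about $L^h$ nodes.

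A query activates the nodes that can be reached through clusters containing a failure. Only about $f^h$ nodes are active. Let $X$ be the set of clusters closed in these nodes. For \emph{every} demand, the tree then provides an intact walk that is as short as the best walk using no cluster of $X$.

A shortest path in $G-F$ may of course use clusters of $X$. But each such cluster has few \emph{representatives}, and the path then passes close to one of them in $G-F$. We can afford to split the path there. Since one set $X$ serves all demands, splitting does not create any need for further representatives.

\medskip\noindent
\textbf{Long Paths.}
Using all pairs of vertices as demands would take quadratic space. Instead, at each scale $r$, we group the vertices that have many other vertices nearby into $O(N/B)$ small \emph{blocks} of diameter $O(r)$. The demands are the pairs of blocks. A failure breaks only one block per scale.

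Consider a path of length about $r/\eps$. Until it first meets an intact block, it runs through broken blocks and through vertices with small neighborhoods. This prefix, and likewise the suffix, can be found by a local search of size $B^{O(1/\eps)}$. The part in between is a demand. Moving inside its two end blocks costs only $O(r)$.

\section{Preliminaries}
\label{sec:prelims}

A \emph{failure set} is a set $F\subseteq V\cup E$ with $|F|\le f$, where $1\le f\le n^2$. The graph $G-F$ is obtained by deleting these vertices and edges. A query is a triple $(s,t,F)$ with $s,t\notin F$. We write $d_H(u,v)$ for the distance in a graph $H$, which is $+\infty$ if $u$ and $v$ are disconnected. The length (total weight) of a walk $P$ is $|P|$, and $P[x..y]$ is its subwalk from $x$ to $y$. The \emph{interior} of a walk is what remains after removing its first and last vertex. Logarithms are to base $2$, and dictionaries are implemented as sorted arrays.

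We use two published results. Both constructions are deterministic and take polynomial time.

\begin{lemma}[Awerbuch and Peleg~\cite{AP90}]
\label{lem:cover}
Let $H$ be a weighted graph with at most $N$ vertices, $\rho>0$, and $k\ge1$ an integer. There is a family of vertex sets, called a \emph{$\rho$-cover}, such that every ball of radius $\rho$ in $H$ is contained in one of the sets, every set $C$ is spanned by a rooted tree in $H[C]$ of weighted depth at most $2k\rho$, and every vertex lies in at most $2kN^{1/k}$ sets.
\end{lemma}

\begin{lemma}[Elkin and Peleg~\cite{EP04}]
\label{lem:spanner}
For all constants $\eps,\eta>0$, there is a constant $\beta\ge1$ such that every unweighted $n$-vertex graph $H$ has a subgraph $H'$ with $O(n^{1+\eta})$ edges and $d_{H'}(u,v)\le(1+\eps)\,d_H(u,v)+\beta$ for all $u,v$.
\end{lemma}

\section{Handling Short Paths}
\label{sec:short}

In this section, $G$ is unweighted. We collect the three tools that reduce Theorems~\ref{thm:main} and~\ref{thm:transformation} to Theorem~\ref{thm:weighted}. They are variants of known constructions, and we include proofs for completeness.

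\subsection{A Family of Subgraphs}

The first tool is a deterministic version of subgraph sampling~\cite{DK11,WY13}, in the spirit of~\cite{KP21}.

\begin{lemma}
\label{lem:family}
Let $D\ge1$ be an integer constant. There is a family $\mathcal G$ of $(f\log n)^{O(D)}$ spanning subgraphs of $G$ such that, given a failure set $F$, one can list in time $(f\log n)^{O(D)}$ the indices of a subfamily $\mathcal G_F$ with the following properties.
\begin{enumerate}[(i)]
\item Every edge of a member of $\mathcal G_F$ is an edge of $G-F$.
\item Every path in $G-F$ with at most $D$ edges lies in some member of $\mathcal G_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,n$, and give the edge $\{x,y\}$ with $x<y$ the number $xn+y$. All these numbers are distinct and at most $n^2$. Let $k=\lceil 2f(2D+1)\log n\rceil+1$. Consider each of the first $k$ primes $p$ and each set $R$ of at most $2D+1$ residues modulo $p$. The graph $G_{p,R}$ contains an edge if the numbers of the edge and of both its endpoints have residues in $R$. As $p=O(k^2)$, there are $(f\log n)^{O(D)}$ such graphs. Let $\mathcal G_F$ consist of those for which no element of $F$ has its residue in $R$. This gives (i).

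A path as in (ii) has at most $2D+1$ vertices and edges in total. The difference between the number of one of them and the number of a failure is non-zero and has fewer than $2\log n$ prime factors. Hence, one of the $k$ primes divides none of these at most $f(2D+1)$ differences. Take this prime and let $R$ be the set of residues occurring on the path.
\end{proof}

\subsection{Sparsification}

\begin{lemma}
\label{lem:sparsify}
For all constants $\eps,\eta>0$, there are an integer constant $D$ and a spanning subgraph $G'\subseteq G$ with $n^{1+\eta}(f\log n)^{O(D)}$ edges such that, for all queries with $d_{G-F}(s,t)>D$, we have $d_{G'-F}(s,t)\le(1+3\eps)\,d_{G-F}(s,t)$.
\end{lemma}

\begin{proof}
Take $\beta$ from Lemma~\ref{lem:spanner} and set $D=\lceil\beta/\eps\rceil$. Let $G'$ be the union of the spanners of all members of the family $\mathcal G$ of Lemma~\ref{lem:family}. Split a shortest path of length $d>D$ in $G-F$ into $\lceil d/D\rceil\le 2d/D$ subpaths with at most $D$ edges each. Each subpath $P$ lies in a member of $\mathcal G_F$. The spanner of that member connects the endpoints of $P$ by a path in $G'-F$ of length at most $(1+\eps)|P|+\beta$. The total length is at most $(1+\eps)d+2\beta d/D\le(1+3\eps)d$.
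\end{proof}

\subsection{A Static Oracle}

The last tool is a simple form of the distance oracle in~\cite{BCCCFS24}.

\begin{lemma}
\label{lem:static}
For constant $\alpha\in(0,1]$ and any integer constant $k\ge2$, every unweighted graph has a deterministic DO with stretch $(1+2/k,2)$, space $\Otilde(n^{2-\alpha/k})$, and query time $\Otilde(n^\alpha)$. It can be built in polynomial time.
\end{lemma}

\begin{proof}
Let $q=\lceil n^{\alpha/k}\rceil$. The vicinity $\vic(x)$ consists of the $q$ vertices closest to $x$, or of the whole component of $x$ if that is smaller. Greedily choose $\Otilde(n/q)$ pivots hitting all vicinities of size $q$, and let $p(x)$ be a pivot in $\vic(x)$ if there is one. Store the vicinities with their distances, and the distances from each pivot to all vertices.

A query enumerates all sequences $s=x_0,\dots,x_j$ with $j\le k$ and $x_{i+1}\in\vic(x_i)$. It evaluates the walk along the sequence, continued from $x_j$ to $t$ via $p(x_j)$ unless $x_j=t$. The minimum length is returned.

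Let $P$ be a shortest $s$-$t$-path, of length $d$, and let $x_{i+1}$ be the last vertex of $P$ in $\vic(x_i)$. If $x_k=t$, the answer is exact. Otherwise, some $i<k$ has $d_G(x_i,x_{i+1})\le d/k$. The successor of $x_{i+1}$ on $P$ is not in $\vic(x_i)$, so $p(x_i)$ exists and $d_G(x_i,p(x_i))\le d/k+1$. The walk via $p(x_i)$ has length at most $d+2(d/k+1)$.
\end{proof}

\section{Shared Fault-Tolerant Trees}
\label{sec:trees}

We now begin the proof of Theorem~\ref{thm:weighted}. First, subdivide every edge and give both halves the original weight. This doubles all distances and turns edge failures into vertex failures. From here until Section~\ref{subsec:proof_weighted}, the graph $G$ therefore has $N$ vertices and at most $2N$ edges, and \emph{only vertices fail}. Every non-zero finite distance in $G-F$ lies in $[1,NW]$. We fix the parameters
\[
\Lambda=\lceil\log(NW)\rceil,\qquad
\theta=\frac{\eps}{24\Lambda},\qquad
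L=\Big\lceil 2+\frac{16\Lambda^2}{\theta}\Big\rceil,\qquad
\ell=\Big\lceil\frac{48}{\eps}\Big\rceil .
\]
The set $\Sigma$ of \emph{scales} consists of the powers of two in $[\theta/(4\Lambda),\,NW]$. Note that $|\Sigma|=O(\log n)$.

\subsection{Clusters and Representatives}

A failed vertex can shatter the spanning tree of a cluster into many components. The next lemma prepares several systems of clusters such that, for each $F$, this does not happen in one of them. Let $\omega=4\Lambda|\Sigma|$ and $\Delta=\lceil f\omega\,(N+1)^{1/h}\rceil$.

\begin{lemma}
\label{lem:systems}
One can compute $(f+1)^h$ families of vertex sets, called \emph{cluster systems}, such that every vertex lies in at most $h\omega$ clusters of each system. They take $O(Nh\omega)$ space each. Given $F$, one can select in time $\Otilde(f^2)$ a system with the following properties.
\begin{enumerate}[(i)]
\item Each of its clusters $C$ has a set $\rep(C)\subseteq V\setminus F$ of at most $1+f\Delta$ \emph{representatives}, which can be listed in time $\Otilde(f\Delta)$.
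\item For every $\rho\in\Sigma$ and every path $P$ in $G-F$ with $|P|\le\rho$, there are a cluster $C\supseteq V(P)$ and a vertex $y\in V(P)$ with $d_{G-F}(y,\rep(C))\le2\Lambda\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
A system is determined by a sequence of sets $V=V_0,V_1,\dots,V_h$. Given $V_i$, we define $f+1$ options for $V_{i+1}$.

For $j=0,\dots,f$, let $R_j=Z_0\cup\dots\cup Z_{j-1}$, with $R_0=\emptyset$ and $Z_j$ defined as follows. Compute a $\rho$-cover of $G-R_j$ for every $\rho\in\Sigma$, using Lemma~\ref{lem:cover} with $k=\Lambda$. Every vertex lies in at most $\omega$ of the resulting clusters. Discard the clusters that are disjoint from $V_i$. In each remaining cluster $C$, prune the tree to the union of the paths from the root to the vertices of $C\cap V_i$. The cluster itself remains unchanged. Let $Z_j$ be the set of vertices with more than $\Delta$ children in some pruned tree. The $j$-th option sets $V_{i+1}=R_j$ and adds the clusters just described to the system, on \emph{level} $i$.

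The pruned trees of one option have at most $\omega|V_i|$ leaves in total, so $|Z_j|\le\omega|V_i|/\Delta$. Therefore $|V_{i+1}|\le f\omega|V_i|/\Delta\le|V_i|/(N+1)^{1/h}$, and $V_h=\emptyset$ in every system. For each vertex, we store its clusters and its children in their pruned trees. We also store the roots and the sets $Z_j$.

The sets $Z_0,\dots,Z_f$ are pairwise disjoint, because $Z_j$ consists of vertices of $G-R_j$. Given $F$, we can thus choose on each level an option $j$ with $Z_j\cap F=\emptyset$. In the selected system, a failed vertex has at most $\Delta$ children in each pruned tree. Let $\rep(C)$ consist of the root and the children of failed vertices in the pruned tree of $C$, omitting those that have failed themselves. This gives (i).

For (ii), let $i$ be the largest index such that $P$ contains a vertex $y\in V_i$. Then $i<h$, and $P$ lies in $G-V_{i+1}$, within the ball of radius $\rho$ around $y$. So $P$ is contained in a cluster $C$ of level $i$ and scale $\rho$, and $y$ belongs to its pruned tree. Walk from $y$ towards the root until the root is reached or the next vertex has failed. This walk lies in $G-F$, has length at most $2\Lambda\rho$, and ends in $\rep(C)$.
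\end{proof}

A cluster is \emph{damaged} if it contains a vertex of $F$. At most $g=fh\omega$ clusters of a system are damaged.

\subsection{Building the Tree}

Fix a cluster system. Clusters from different covers are considered distinct, even if they have the same vertices.

\begin{definition}[Chain]
A \emph{chain} is a walk in $G$ together with a partition of its interior into at most $L$ runs of consecutive vertices and, for each run, a cluster containing it. The chain \emph{uses} these clusters. A \emph{demand} is a pair $(A,A')$ of vertex sets, and a chain \emph{for} this demand starts in $A$ and ends in $A'$.
\end{definition}

A walk with empty interior is a chain that uses no cluster. If a chain uses no damaged cluster, then its interior contains no failure. A shortest chain for a demand that uses no cluster from a given set can be found in polynomial time. To do so, run Dijkstra's algorithm on states that consist of the current vertex, the current cluster, and the number of runs so far.

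Suppose we are given $M\ge1$ demands, and let $K=\lceil M^{1/h}\rceil$. We \emph{store} a chain by storing only its length and the names of the clusters it uses.

Each demand gets a \emph{reserve list} of up to $g+1$ chains. Every entry is a shortest chain for the demand that uses none of the clusters used by the earlier entries. The list ends early if no such chain exists. Entries that use no cluster may be repeated.

Each node $\nu$ of the shared tree has a set $\mathcal M_\nu$ of demands and a set $X_\nu$ of \emph{closed} clusters. The root has all demands. If $|\mathcal M_\nu|=1$, then $\nu$ is a \emph{leaf}, and $X_\nu$ is the set of clusters used in the reserve list of its demand. Otherwise, $\nu$ is an \emph{inner node}, and we proceed as follows.
\begin{enumerate}
\item Start with $X_\nu=\emptyset$ and process the demands of $\mathcal M_\nu$ in any order.
\item For the current demand, store a shortest chain that uses no cluster of $X_\nu$, if one exists. Then add to $X_\nu$ every cluster that is now used by $\lceil|\mathcal M_\nu|/K\rceil$ of the chains stored at $\nu$.
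\item In the end, create a child $\nu_C$ for every cluster $C$ used at $\nu$. Its demands are those whose chain at $\nu$ uses $C$.
\end{enumerate}

\begin{lemma}
\label{lem:tree_size}
The tree has depth at most $h$, and $|X_\nu|\le L(K+g)$ for every node $\nu$. Together with the reserve lists, the tree takes space $O(M(L^h+gL))$.
\end{lemma}

\begin{proof}
A closed cluster is not used again at the same node, so every child of $\nu$ has at most $\lceil|\mathcal M_\nu|/K\rceil$ demands. By induction, a node at depth $j$ has at most $K^{h-j}$ demands. All nodes at depth $h$ are thus leaves.

Each chain uses at most $L$ clusters. This gives $|X_\nu|\le L|\mathcal M_\nu|/\lceil|\mathcal M_\nu|/K\rceil\le LK$ for inner nodes and $|X_\nu|\le L(g+1)$ for leaves. It also shows that a demand appears in at most $L^j$ nodes at depth $j$. An inner node needs $O(L)$ words per demand, and a leaf needs only a pointer to a reserve list.
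\end{proof}

\subsection{Querying the Tree}

Given $F$, we call the root \emph{active}. If $\nu$ is active and $C$ is damaged, then the child $\nu_C$ is also active, provided that it exists. Let $X$ be the union of the sets $X_\nu$ over all active nodes. There are at most $2g^h$ active nodes, so
\begin{equation}
\label{eq:X}
|X|\le 2g^hL(K+g),
\end{equation}
and $X$ can be listed in time $\Otilde(g^hL(K+g))$.

The value $\val(A,A')$ of a demand is computed by a descent from the root. At an inner node $\nu$, return $+\infty$ if no chain is stored for the demand. If the stored chain uses no damaged cluster, return its length. Otherwise, move to $\nu_C$ for a damaged cluster $C$ that the chain uses. At a leaf, return the minimum length of an entry of the reserve list that uses no damaged cluster, or $+\infty$ if there is none. This takes time $\Otilde(gL)$.

\begin{lemma}
\label{lem:tree_query}
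The following holds for every demand $(A,A')$.
\begin{enumerate}[(i)]
\item If $\val(A,A')$ is finite, it is the length of a chain for the demand that uses no damaged cluster.
\item If $P$ is a chain for the demand that uses no cluster of $X$, then $\val(A,A')\le|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by construction. For (ii), observe that every node $\nu$ visited by the descent is active and contains the demand. Hence, $P$ uses no cluster of $X_\nu$. If $\nu$ is an inner node, $P$ was a candidate when the demand was processed. So a chain is stored, and it is not longer than $P$. If the descent ends there, we are done.

If $\nu$ is a leaf, $P$ was a candidate for each entry of the reserve list. The list thus has $g+1$ entries, none of them longer than $P$. No cluster is used by two entries, and at most $g$ clusters are damaged. So some entry uses no damaged cluster.
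\end{proof}

\section{Long Paths in Subquadratic Space}
\label{sec:long}

\subsection{Blocks}

A vertex is a \emph{hub} if its degree is larger than $B$. There are at most $4N/B$ hubs. Let $G^\circ$ be the graph obtained from $G$ by deleting them.

\begin{lemma}
\label{lem:blocks}
For every $r\in\Sigma$, one can compute at most $6N/B$ pairwise disjoint vertex sets, called \emph{$r$-blocks}, with the following properties.
\begin{enumerate}[(i)]
\item Every hub forms an $r$-block by itself.
\item Every $r$-block $A$ has at most $B^2$ vertices, and $G[A]$ has diameter at most $4r$.
\item If a vertex lies in no $r$-block, its ball of radius $r$ in $G^\circ$ has fewer than $B$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Make each hub a block. Call a vertex of $G^\circ$ dense if its ball of radius $r$ in $G^\circ$ has at least $B$ vertices. Choose a maximal set of dense \emph{centers} whose balls are pairwise disjoint. There are at most $N/B$ centers, and every dense vertex is within distance $2r$ of one of them in $G^\circ$. Grow a shortest-path forest in $G^\circ$ from the centers up to distance $2r$. It contains all dense vertices.

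As long as possible, take a vertex whose current subtree has at least $B$ vertices while the subtrees of its children do not. Cut off this subtree and make it a block. It has at most $1+B(B-1)\le B^2$ vertices, and this happens at most $N/B$ times. The remainder of each tree, if non-empty, becomes one more block. Each of these blocks is spanned by a connected part of a tree of depth at most $2r$.
\end{proof}

Our demands are the ordered pairs $(A,A')$ of $r$-blocks, for all $r\in\Sigma$. Their number is $M\le36|\Sigma|N^2/B^2$. The oracle stores the graph $G$, the blocks, all cluster systems, and one shared tree for each system.\footnote{If there are no blocks at all, there is no tree and we set $X=\emptyset$.}

\subsection{Querying the Distance Sensitivity Oracle}

Fix a query $(s,t,F)$. We select a cluster system by Lemma~\ref{lem:systems}, compute the set $X$ in its shared tree, and define the \emph{terminals}
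\[
U=\{s,t\}\cup\bigcup_{C\in X}\rep(C).
\]
A block is \emph{broken} if it contains a failure, and \emph{intact} otherwise.

Next, we run a local search for every scale $r\in\Sigma$. The \emph{seeds} are the terminals and all vertices of broken $r$-blocks. A vertex is \emph{free} if it lies in no $r$-block. For a vertex $x$, define $\Gamma_r(x)$ as follows.
\begin{itemize}
\item If $x$ is a hub, then $\Gamma_r(x)=\{x\}$.
\item If $x$ is free, then $\Gamma_r(x)$ consists of the ball of radius $r$ around $x$ in $G^\circ$ and all neighbors of this ball in $G$.
\item Otherwise, $\Gamma_r(x)$ consists of $x$ and its neighbors in $G$.
\end{itemize}
In each case, $x\in\Gamma_r(x)$ and $|\Gamma_r(x)|\le B^2$, and the set can be computed in time $\Otilde(B^2)$. Let $Y_r$ be the set obtained from the seeds by $\ell+1$ rounds of replacing every vertex $x$ with $\Gamma_r(x)$. There are at most $|U|+fB^2$ seeds, so
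\begin{equation}
\label{eq:Y}
|Y_r|\le(|U|+f)\,B^{2\ell+4}.
\end{equation}

We build an auxiliary multigraph $H^F$ on the vertex set $\bigcup_r Y_r\setminus F$. It has two types of edges.
\begin{enumerate}
\item It contains every edge of $G$ between two of its vertices that are not both hubs.
\item For every $r\in\Sigma$ and all $x,y\in Y_r$ that lie in intact $r$-blocks $A$ and $A'$, respectively, it contains an edge $\{x,y\}$ of weight $\val(A,A')+8r$.
\end{enumerate}
The oracle returns $d_{H^F}(s,t)$.

\subsection{Approximation Guarantee}

\begin{lemma}
\label{lem:sound}
We have $d_{H^F}(s,t)\ge d_{G-F}(s,t)$.
\end{lemma}

\begin{proof}
Edges of the first type exist in $G-F$. Consider an edge $\{x,y\}$ of the second type with finite weight. By Lemma~\ref{lem:tree_query}\,(i), there is a walk of length $\val(A,A')$ from $A$ to $A'$ with no failure in its interior. Both blocks are intact. So the walk lies in $G-F$, and it can be extended to $x$ and $y$ inside the two blocks at a cost of at most $4r$ each.
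\end{proof}

For the upper bound, fix a shortest path in $G-F$ for every pair of distinct terminals that are connected in $G-F$. If $P$ is the path of $u$ and $v$ and $x\in V(P)$, let $\tau(x)=\min\{|P[u..x]|,|P[x..v]|\}$.

\begin{definition}[Clear path]
The path $P$ is \emph{clear} if $d_{G-F}(x,U)>\theta\,\tau(x)$ holds for every interior vertex $x$ of $P$.
\end{definition}

We first show that clear paths are approximated well. Afterwards, we reduce the general case to them.

\begin{lemma}
\label{lem:clear_chain}
Every subpath of a clear path can be made a chain that uses no cluster of $X$.
\end{lemma}

\begin{proof}
It suffices to treat the clear path $P$ itself, as its runs can be restricted to the interior of any subpath. Let $P$ lead from $u$ to $v$. Its \emph{first half} consists of the interior vertices $x$ with $|P[u..x]|\le|P|/2$. We partition it into runs, starting next to $u$.

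Let $x$ be the first vertex not yet in a run. Let $\rho$ be the largest power of two with $2\Lambda\rho\le\theta\,\tau(x)$. Then $\rho>\theta\,\tau(x)/(4\Lambda)$, and $\rho\in\Sigma$ because $1\le\tau(x)\le NW$. The next run is the longest subpath of the first half that starts at $x$ and has length at most $\rho$. By Lemma~\ref{lem:systems}\,(ii), the run lies in a cluster $C$ and contains a vertex $y$ with
\[
d_{G-F}(y,\rep(C))\le2\Lambda\rho\le\theta\,\tau(x)\le\theta\,\tau(y).
\]
As $P$ is clear, $\rep(C)\not\subseteq U$, and hence $C\notin X$.

From the start of one run to the start of the next, $\tau$ grows by a factor of more than $1+\theta/(4\Lambda)$. The number of runs is therefore at most $1+\ln(NW)/\ln(1+\theta/(4\Lambda))\le1+8\Lambda^2/\theta$. The remaining interior vertices are partitioned in the same way, starting next to $v$. In total, there are at most $L$ runs.
\end{proof}

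\begin{lemma}
\label{lem:clear}
If the path $P$ of the terminals $u$ and $v$ is clear, then $d_{H^F}(u,v)\le(1+\eps/3)\,|P|$.
\end{lemma}

\begin{proof}
Let $r$ be the power of two with $|P|/\ell\le r<2|P|/\ell$. It belongs to $\Sigma$. Let $x$ be the first vertex of $P$ in an intact $r$-block, or $x=v$ if there is none. We claim that $P[u..x]$ exists in $H^F$ and that its vertices are in $Y_r$.

Every vertex before $x$ is a seed or free. None of them is a hub, since a hub outside of $F$ forms an intact block. So it is enough to show that every vertex $z\ne u$ of $P[u..x]$ is in $Y_r$. Let $z_0$ be the last seed strictly before $z$. It exists because $u$ is a seed. All vertices strictly between $z_0$ and $z$ are free. The successor $z_1$ of $z_0$ lies in $\Gamma_r(z_0)$.

As long as $z_i\ne z$, let $z_{i+1}$ be the first vertex after $z_i$ that equals $z$ or satisfies $|P[z_i..z_{i+1}]|>r$. Its predecessor is reached from $z_i$ by a path in $G^\circ$ of length at most $r$. As $z_i$ is free, we get $z_{i+1}\in\Gamma_r(z_i)$. Since $|P|\le\ell r$, fewer than $\ell$ steps advance by more than $r$. Hence $z=z_i$ for some $i\le\ell+1$, which proves the claim.

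If $x=v$, then $d_{H^F}(u,v)\le|P|$. Otherwise, let $y$ be the last vertex of $P$ in an intact $r$-block. By symmetry, $P[y..v]$ exists in $H^F$ and $y\in Y_r$. Let $A$ and $A'$ be the $r$-blocks of $x$ and $y$. Lemmas~\ref{lem:clear_chain} and~\ref{lem:tree_query}\,(ii) give $\val(A,A')\le|P[x..y]|$. Thus $d_{H^F}(x,y)\le|P[x..y]|+8r$, and
\[
d_{H^F}(u,v)\le|P|+8r\le\Big(1+\frac{16}{\ell}\Big)|P|\le\Big(1+\frac{\eps}{3}\Big)|P|. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:stretch}
For all $u,v\in U$, we have $d_{H^F}(u,v)\le(1+\eps)\,d_{G-F}(u,v)$.
\end{lemma}

\begin{proof}
We may assume that $u\ne v$ are connected in $G-F$. Let $\lambda=8\theta=\eps/(3\Lambda)$ and $\varphi(d)=d\,(1+\lambda\ln d)$. For $1\le d\le NW$, we have $0\le\lambda\ln d\le\eps/3$. We prove
\[
d_{H^F}(u,v)\le(1+\eps/3)\,\varphi(d)
\]
by induction on $d=d_{G-F}(u,v)$. This implies the lemma because $(1+\eps/3)^2\le1+\eps$.

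If the path $P$ of $u$ and $v$ is clear, Lemma~\ref{lem:clear} applies. Otherwise, there are an interior vertex $x$ and a terminal $z$ with $d_{G-F}(x,z)\le\theta\tau$, where $\tau=\tau(x)$. By symmetry, assume $\tau=|P[u..x]|\le d/2$. Both $u$ and $v$ have distance at least $\tau$ from $x$, so $z\notin\{u,v\}$. The distances $d_1=d_{G-F}(u,z)$ and $d_2=d_{G-F}(z,v)$ satisfy
\[
1\le d_1\le(1+\theta)\tau\le\tfrac35\,d
\qquad\text{and}\qquad
1\le d_2\le d-(1-\theta)\tau<d .
\]
The induction hypothesis thus applies to the pairs $(u,z)$ and $(z,v)$. Using $\ln(5/3)>1/2$, we get
\begin{align*}
\varphi(d_1)+\varphi(d_2)
&\le(1+\theta)\tau\,\big(1+\lambda\ln d-\lambda/2\big)+\big(d-(1-\theta)\tau\big)(1+\lambda\ln d)\\
&\le(d+2\theta\tau)(1+\lambda\ln d)-\lambda\tau/2\\
&\le\varphi(d)+4\theta\tau-\lambda\tau/2=\varphi(d).
\end{align*}
The triangle inequality in $H^F$ completes the induction.
\end{proof}

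\subsection{Proof of Theorem~\ref{thm:weighted} and Corollary~\ref{cor:sparse}}
\label{subsec:proof_weighted}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Lemmas~\ref{lem:sound} and~\ref{lem:stretch} give the stretch. Let $\Psi=f\log n/\eps$. Each of $L$, $\ell$, $g$, $\omega$, and $|\Sigma|$ is $\Psi^{O(1)}$.

The graph and the blocks take $O(N|\Sigma|)$ space. By Lemmas~\ref{lem:systems} and~\ref{lem:tree_size}, the cluster systems and their trees take
\[
(f+1)^h\cdot O\big(Nh\omega+M(L^h+gL)\big)=(N+N^2/B^2)\cdot\Psi^{O(h)} .
\]
Each of the $M\cdot\Psi^{O(h)}$ stored chains is computed in polynomial time, which gives the preprocessing bound.

For the query time, we have $K\le N^{2/h}\,\Psi^{O(1)}$ and $\Delta\le N^{1/h}\,\Psi^{O(1)}$. By~\eqref{eq:X},
\[
|U|\le2+|X|(1+f\Delta)\le N^{3/h}\,\Psi^{O(h)} .
\]
By~\eqref{eq:Y}, the graph $H^F$ has at most $N^{3/h}B^{2\ell+4}\,\Psi^{O(h)}$ vertices. Edges of the first type are found by scanning the adjacency lists of the non-hub vertices. For each pair of vertices, there are $O(|\Sigma|)$ edges of the second type, each computed in time $\Otilde(gL)$. Building $H^F$ and running Dijkstra's algorithm therefore takes time $N^{6/h}B^{4\ell+8}\,\Psi^{O(h)}$. Finally, $\ell\le49/\eps$ implies $4\ell+8\le204/\eps$.
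\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
We may assume that $n$ is large enough. Apply Theorem~\ref{thm:weighted} with $h=\lceil24/\alpha\rceil$ and $B=\lceil n^{2\delta}\rceil$. Since $N\le n^2$, we have $N^{6/h}\le n^{\alpha/2}$. Moreover, $B^{204/\eps}=O(n^{408\delta/\eps})=O(n^{\alpha/2})$. The space bounds follow from $B^2\ge n^{4\delta}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:transformation}}

\begin{proof}[Proof of Theorem~\ref{thm:transformation}]
Let $\eps=\min\{1,a-1\}/5$ and $\delta=\eps\alpha/1000$. Apply Lemma~\ref{lem:sparsify} with $\eps$ and $\eta=\delta$. This yields a constant $D$ and a subgraph $G'$ with $n^{1+\delta}(f\log n)^{O(D)}$ edges. We store two things.
\begin{itemize}
\item The oracle of Corollary~\ref{cor:sparse} for $G'$. It takes space $n^{2-2\delta}(f\log n)^{O(D+1/\alpha)}$.
\item A static DO for every member of the family $\mathcal G$ of Lemma~\ref{lem:family}. Together, they take space $S\cdot(f\log n)^{O(D)}$.
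\end{itemize}
Given $(s,t,F)$, we query the first oracle, ignoring failed edges that are not in $G'$. We also query the static oracles of all members of $\mathcal G_F$, and return the minimum answer. Space and query time are as claimed with $c=O(D+1/\alpha)$.

Let $d=d_{G-F}(s,t)$. Every answer is at least a distance in a graph whose edges belong to $G-F$, so it is at least $d$. If $d\le D$, some member of $\mathcal G_F$ contains a shortest $s$-$t$-path of $G-F$, and its oracle returns at most $ad+b$. If $d>D$, the oracle for $G'$ returns at most $(1+\eps)(1+3\eps)\,d\le(1+5\eps)\,d\le ad$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:static} with $k=\lceil2/\eps\rceil$ and $\alpha/2$ in place of $\alpha$. This gives static oracles with stretch $(1+\eps,2)$, space $\Otilde(n^{2-\alpha/(2k)})$, and query time $\Otilde(n^{\alpha/2})$. Now apply Theorem~\ref{thm:transformation}, also with $\alpha/2$. The resulting $f$-DSO has stretch $(1+\eps,2)$, space $n^{2-\delta'}(f\log n)^{c'}$, and query time $n^{\alpha/2}(f\log n)^{c'}$ for constants $\delta'=\Omega(\eps\alpha)$ and $c'$. Set $\delta=\delta'/2$ and $\gamma=\min\{\delta,\alpha/2\}/(2c')$. For $f\le n^\gamma$, the factor $(f\log n)^{c'}$ is $O(\min\{n^\delta,n^{\alpha/2}\})$. All steps of the construction are deterministic and take polynomial time.
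\end{proof}

\end{document}
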